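\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\Up}{Up}
\newcommand{\Sym}{\mathfrak{S}}

\title{Chains of Dyck shapes and doubled permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Stammering tableaux are walks in Young's lattice that come from the partially asymmetric exclusion
process. Josuat-Vergès related them to permutations by showing that a permutation is encoded
bijectively by the profiles of its successive restrictions, which form a chain of Dyck shapes.
We give a short proof of this theorem, with no case analysis. When the letters of a permutation
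are doubled, its gaps become pairs of numbers: the minima are the up steps of the profile, and the
maxima are the places where a new ribbon can start. We also count stammering tableaux with
arbitrary endpoints, without growth diagrams.
\end{abstract}

\section{Introduction}

\subsection{The PASEP and chains of Dyck shapes}

The partially asymmetric simple exclusion process (PASEP) describes particles hopping along a row
of sites. Its stationary distribution can be computed with noncommuting operators \cite{derrida},
or by counting tableaux that are in bijection with permutations \cite{corteel}. By letting these
operators act on Young's lattice, Josuat-Vergès \cite{josuat} obtained a family of walks, the
{\it stammering tableaux}. He turned them into rook placements, then into {\it chains of Dyck
shapes}, that is, sequences of Dyck paths growing by one ribbon at a time.

The main theorem of that work, \cite[Theorem~5.4]{josuat}, leads from these chains back to
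permutations. Following Françon and Viennot \cite{francon}, the peaks, valleys, double ascents and
double descents of a permutation are recorded by a Dyck path, its {\it profile}. The theorem says
that restricting $\sigma\in\Sym_n$ to the letters $1,\dots,k$, and taking the profile for each $k$,
is a bijection onto the chains of $n$ Dyck shapes. It is Theorem~\ref{main} below.

\subsection{Earlier proofs}

The proof in \cite{josuat} inserts the largest letter and follows the change of type of its
neighbours. There are five cases, after which the place of insertion is recovered from the parity
of the modified step. Deb \cite[Section~4.1.2]{deb} proves a variant, for another boundary
convention, by a similar case analysis. Both arguments use a description of ribbons in terms of
words, which is stated without proof. Deb also relates the rook placements to increasing binary
trees, by a special case of a bijection of Tewari \cite{tewari}.

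Closest to our point of view is a remark of Brändén and Leander \cite[Section~2]{branden}. With a
third boundary convention, they observe that the internal gaps of a permutation are indexed by the
complement of its set of ascent and descent bottoms, and they use this to study shuffle products.

\subsection{Doubling the letters}

We keep the induction on the largest letter from \cite{josuat}, and replace all the cases by one
rewriting rule. Write $2a,\,2a-1$ in place of each letter $a$, so that each gap of the permutation
lies between two numbers $x$ and $y$ that belong to no other gap. Inserting $n+1$ there reads
\[
   (x,y)\ \longrightarrow\ (x,\,2n+2)\,(2n+1,\,y).
\]
The up steps of the profile are the minima of the pairs. The rule therefore shows at once that
exactly one up step is created, which one it is, and that each possible one comes from a single gap.
We need neither a parity argument, nor the number of chains, nor the prior knowledge that profiles
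are Dyck paths.

The ingredients are classical. Splitting a letter in two underlies the subdivided Laguerre
histories \cite{medicis}, and the minima of a perfect matching give its usual Dyck path (see for
example \cite[Section~3]{kim}). The resulting labelling of gaps is the one implicit in
\cite[Lemma~5.5]{josuat} and, for internal gaps, that of \cite{branden}. Our contribution is to
obtain it, together with its effect on the profile, from the rule above.

\subsection{Organization}

Sections~\ref{sec:chains} and~\ref{sec:profiles} contain one lemma each, and together give a
self-contained proof of the theorem. Section~\ref{sec:tableaux} is independent of them and deals
with the enumeration of stammering tableaux. Throughout, $[m]=\{1,\dots,m\}$.

\section{Chains of Dyck shapes}
\label{sec:chains}

We first recall the definitions from \cite{josuat}. A {\it Dyck path} of length $2n$ is a word in
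the steps $\nearrow=(1,1)$ and $\searrow=(1,-1)$ that goes from $(0,0)$ to $(2n,0)$ and never
passes below the horizontal axis. For any word $w$ in these steps, $\Up(w)$ is the set of positions
of its steps $\nearrow$.

Let $P$ be a Dyck path of length $2n$, with height $h(x)$ after $x$ steps. Its {\it Dyck shape},
also written $P$, is made of the tilted square cells with vertices $(x\pm1,y)$, $(x,y\pm1)$, for
the integers $x,y$ such that $x+y$ is odd and $0\le y<h(x)$. The cells with a given $x$ form the
$x$th {\it column}. Up to rotation, this is a skew Young diagram $(n,n-1,\dots,1)/\lambda$, and our
columns are its diagonals.

\begin{defi}
A {\it ribbon} is a connected skew diagram without a $2\times2$ square. For Dyck shapes $P$ and $Q$
of lengths $2n$ and $2n+2$, we write $P\sqsubset Q$ when $Q$ contains $P$ and the skew diagram $Q/P$
is a ribbon. An {\it $n$-chain} is a sequence $P_1\sqsubset\dots\sqsubset P_n$ in which $P_k$ has
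length $2k$. We let $P_0$ be the empty shape, so that $P_0\sqsubset P_1$ always holds.
\end{defi}

As is well known, a skew diagram is a ribbon if and only if its nonempty columns are consecutive
and have one cell each. (It contains the rectangle spanned by any two of its cells in equal or
adjacent columns, and this rectangle contains a $2\times2$ square unless the two cells share an
edge.) This gives the following lemma, which is stated in \cite[Remark~3.5]{josuat}.

\begin{lemm}\label{ribbon}
Let $P$ be a Dyck path of length $2n$. The Dyck paths $Q$ with $P\sqsubset Q$ are exactly the words
of length $2n+2$ such that
\[
   \Up(Q)=\Up(P)\cup\{c\}\quad\text{for some } c\in[2n+1]\setminus\Up(P).
\]
\end{lemm}

\begin{proof}
Such a word is a Dyck path: it stays weakly above $P$ for $2n$ steps, is at height $1$ after $2n+1$
steps, and ends with $\searrow$.

Now let $Q$ be any Dyck path of length $2n+2$. For $0\le x\le 2n+1$, column $x$ of $P$ has
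$|\Up(P)\cap[x]|-\lfloor x/2\rfloor$ cells, stacked from the bottom, and likewise for $Q$. So in
this column $Q$ has
\[
   g(x)=|\Up(Q)\cap[x]|-|\Up(P)\cap[x]|
\]
more cells than $P$. Since $g(0)=0$ and $g(2n+1)=1$, we have $P\sqsubset Q$ if and only if the
values of $g$ read $0,\dots,0,1,\dots,1$. This is the stated condition, with $c$ the position of
the first $1$.
\end{proof}

\section{Permutations and their profiles}
\label{sec:profiles}

We write $\sigma\in\Sym_n$ as a word $\sigma_1\cdots\sigma_n$, bordered by $\sigma_0=0$ and
$\sigma_{n+1}=\infty$. (The right border is $n+1$ in \cite{josuat}, which gives the same
comparisons.) Each letter $a\in[n]$ then has two neighbours, and there are $n+1$ {\it gaps} between
consecutive entries.

\begin{defi}\label{profile}
The {\it profile} $\Delta(\sigma)$ is the word of $2n$ steps in which, for $a\in[n]$:
\begin{itemize}
 \item[--] step $2a-1$ is $\nearrow$ if and only if $a$ is smaller than its right neighbour,
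 \item[--] step $2a$ is $\nearrow$ if and only if $a$ is smaller than its left neighbour.
\end{itemize}
\end{defi}

Thus a valley, a peak, a double ascent and a double descent contribute $\nearrow\nearrow$,
$\searrow\searrow$, $\nearrow\searrow$ and $\searrow\nearrow$ respectively, as in
\cite[Definition~5.2]{josuat}. For example,
$\Delta(2413)=\nearrow\nearrow\,\nearrow\searrow\,\nearrow\searrow\,\searrow\searrow$.

Let $\sigma|_k\in\Sym_k$ be the subword of $\sigma$ formed by the letters $1,\dots,k$.

\begin{theo}[Josuat-Vergès]\label{main}
The map
\[
   \Phi:\ \sigma\longmapsto\big(\Delta(\sigma|_1),\Delta(\sigma|_2),\dots,\Delta(\sigma|_n)\big)
\]
is a bijection from $\Sym_n$ onto the set of $n$-chains of Dyck shapes.
\end{theo}

To prove it, replace each letter $a\in[n]$ of the bordered word by $2a,\,2a-1$, and cut the result
into $n+1$ {\it pairs}, one around each gap:
\[
   (0,\,2\sigma_1)\ (2\sigma_1-1,\,2\sigma_2)\ \cdots\ (2\sigma_n-1,\,\infty).
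\]
For $n=0$ the only pair is $(0,\infty)$. The {\it label} of a gap is the maximum of its pair, with
$\infty$ read as $2n+1$. For example, $2413$ gives $(0,4)\,(3,8)\,(7,2)\,(1,6)\,(5,\infty)$, and its
gaps have labels $4,8,7,6,9$.

\begin{lemm}\label{gaps}
Let $\sigma\in\Sym_n$. The labelling is a bijection from the gaps of $\sigma$ onto
$[2n+1]\setminus\Up(\Delta(\sigma))$. If $\tau$ results from inserting $n+1$ in the gap with label
$c$, then $\Up(\Delta(\tau))=\Up(\Delta(\sigma))\cup\{c\}$.
\end{lemm}

\begin{proof}
The partners of $2a$ and $2a-1$ come from the left and right neighbours of $a$ respectively, and
doubling preserves comparisons between distinct entries. So Definition~\ref{profile} says that
\begin{equation}\label{minima}
   \Up(\Delta(\sigma))\cup\{0\}\ \text{ is the set of minima of the pairs.}
\end{equation}
Each of $0,1,\dots,2n,\infty$ occurs exactly once, so the maxima are the remaining ones. This is the
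first claim. Inserting $n+1$ in a gap changes only the pair of this gap:
\[
   (x,y)\ \longrightarrow\ (x,\,2n+2)\,(2n+1,\,y).
\]
The minima of the two new pairs are $x$ and $y$, again with $\infty$ read as $2n+1$. Thus the old
minimum remains a minimum, and the label becomes one. The second claim follows from \eqref{minima}
applied to $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $n=0$ is trivial. Assume the theorem for $n$ and let $\sigma\in\Sym_n$, so that
$\Delta(\sigma)$ is a Dyck path. By Lemmas~\ref{ribbon} and~\ref{gaps}, as $\tau$ runs through the
insertions of $n+1$ in $\sigma$, the word $\Delta(\tau)$ runs exactly once through the Dyck paths
$Q$ with $\Delta(\sigma)\sqsubset Q$. Hence $\Phi(\tau)$ runs exactly once through the
$(n+1)$-chains extending $\Phi(\sigma)$, which gives the theorem for $n+1$.
\end{proof}

The proof also gives the inverse map. Given a chain, let $c_k$ be the unique element of
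$\Up(P_k)\setminus\Up(P_{k-1})$, which is the column where the $k$th ribbon starts. Begin with the
empty word and, for $k=1,\dots,n$, insert $k$ in the gap with label $c_k$. For
$(c_1,\dots,c_5)=(1,2,5,3,7)$, writing the labels as subscripts, we get
\[
  {}_1\ \to\
  {}_2\mathbf{1}_3\ \to\
  {}_4\mathbf{2}_3\mathbf{1}_5\ \to\
  {}_4\mathbf{2}_3\mathbf{1}_6\mathbf{3}_7\ \to\
  {}_4\mathbf{2}_8\mathbf{4}_7\mathbf{1}_6\mathbf{3}_9\ \to\
  \mathbf{24513}.
\]

\begin{rema}
By Lemma~\ref{ribbon}, the sequences $(c_1,\dots,c_n)$ that occur are those with distinct entries
and $c_k\in[2k-1]$. Place a rook in row $k$ and column $c_{k+1}-1$ for each $k<n$. This identifies
$n$-chains with the placements of $n-1$ nonattacking rooks on the board with rows of lengths
$2,4,\dots,2n-2$, which is \cite[Proposition~3.8]{josuat}.
\end{rema}

\begin{rema}
The variant in \cite[Section~4.1.2]{deb}, where both borders count as smaller than all letters, has
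the same proof. For $n\ge1$, use the pairs
$(0,2\sigma_1)\,(2\sigma_1+1,2\sigma_2)\cdots(2\sigma_n+1,1)$. Their nonzero minima are the up steps
of Deb's profile, their maxima are the other elements of $[2n+1]$, and insertion reads
$(x,y)\to(x,2n+2)\,(2n+3,y)$.
\end{rema}

\section{Stammering tableaux and their generalization}
\label{sec:tableaux}

\begin{defi}
Let $T^{(n)}_{\mu,\nu}$ be the number of walks from $\mu$ to $\nu$ in Young's lattice made of $n$
rounds of three steps, where each of the first two steps of a round adds a cell or does nothing,
and the third removes a cell. For $\mu=\nu=\varnothing$, these walks are the {\it stammering
tableaux} of size $n$.
\end{defi}

In \cite[Sections~2 and~7]{josuat}, these numbers are computed with growth diagrams when $\mu$ or
$\nu$ is empty, and the general case is left open. Growth diagrams give a bijection with rook
placements, which we do not reprove. For the enumeration, Stanley's operator method \cite{stanley}
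is enough. See \cite{wu} for a recent treatment of vacillating tableaux in the same setting.

Let $U$ and $D$ be the linear operators sending a Young diagram to the sum of the diagrams obtained
by adding, respectively removing, one cell. We use only the classical relation $DU-UD=I$
\cite{stanley}. Put $V=U+I$. Then $T^{(n)}_{\mu,\nu}$ is the coefficient of $\nu$ in $(DV^2)^n\mu$,
and $DV-VD=I$ gives
\begin{equation}\label{commute}
   DV^m=V^mD+mV^{m-1}\qquad(m\ge1).
\end{equation}
Since $D\varnothing=0$, the operator $DV^2$ sends $V^m\varnothing$ to $(m+2)V^{m+1}\varnothing$.
Hence $(DV^2)^n\varnothing=(n+1)!\,V^n\varnothing$, and there are $(n+1)!$ stammering tableaux of
size $n$.

For general endpoints, let $f_{\mu/\rho}$ be the number of standard tableaux of shape $\mu/\rho$,
and let $L_{n,j}=\binom nj\frac{(n+1)!}{(j+1)!}$, with $L_{n,j}=0$ unless $0\le j\le n$. These are
the Lah numbers, with shifted indices. Their appearance below is an instance of the known link
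between normal ordering and rook numbers \cite{varvak}, to which \cite[Remark~2.3]{josuat} also
points.

\begin{prop}
For all Young diagrams $\mu$ and $\nu$, we have
\[
   T^{(n)}_{\mu,\nu}=\sum_{\rho\subseteq\mu\cap\nu}
      L_{n,|\mu/\rho|}\binom{n+|\mu/\rho|}{|\nu/\rho|}\,f_{\mu/\rho}\,f_{\nu/\rho}.
\]
\end{prop}

\begin{proof}
We claim that $(DV^2)^n=\sum_j L_{n,j}V^{n+j}D^j$. This holds for $n=0$. Multiplying on the left by
$DV^2$ and using \eqref{commute}, the induction step amounts to
\[
   L_{n+1,j}=L_{n,j-1}+(n+j+2)L_{n,j}\qquad(0\le j\le n+1).
\]
After division by $\binom{n+1}{j}\frac{n!}{(j+1)!}$, this is the identity
$(n+1)(n+2)=j(j+1)+(n+j+2)(n+1-j)$.

Now $D^j\mu$ is the sum of $f_{\mu/\rho}\,\rho$ over all $\rho\subseteq\mu$ with $|\mu/\rho|=j$. By
the binomial theorem, the coefficient of $\nu$ in $V^{n+j}\rho$ is
$\binom{n+j}{|\nu/\rho|}f_{\nu/\rho}$ if $\rho\subseteq\nu$, and $0$ otherwise. The formula follows.
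\end{proof}

When an endpoint is empty, only $\rho=\varnothing$ contributes. For $|\lambda|=k$ we recover the
two formulas of \cite[Proposition~7.2]{josuat}:
\[
   T^{(n)}_{\varnothing,\lambda}=(n+1)!\binom nk f_\lambda,
   \qquad
   T^{(n)}_{\lambda,\varnothing}=\frac{(n+1)!}{(k+1)!}\binom nk f_\lambda.
\]

\end{document}
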